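\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{problem}{Question}
\numberwithin{equation}{section}

\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}

\title[Extensions which cannot be seen by finite observation]{On extensions which cannot be seen by finite observation: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gutman and Hochman proved that a finitely observable isomorphism invariant cannot separate an aperiodic ergodic system of finite entropy from an aperiodic factor of the same entropy. We give a short, self-contained proof. It applies Baire's theorem to a space of partitions all of which generate the factor, and it describes the extension by recording the rare mistakes of a predictor. It needs neither the Shannon--McMillan--Breiman theorem nor the Rohlin lemma, and no marker codes or successive approximations. A second use of Baire's theorem shows that every finitely observable invariant of irrational rotations is constant, which answers a question of Gutman and Hochman.
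\end{abstract}

\maketitle

\section{Introduction}

Suppose that the outputs $x_1,x_2,\ldots$ of a stationary process with finitely many values in $\mathbb{N}$ are shown to us one at a time, and that we wish to learn something about the measure preserving system $\cX$ which the process generates. At time $n$ our guess may depend only on $x_1\ldots x_n$. Which features of $\cX$ can be guessed correctly in the limit?

We use the conventions and terminology of \cite{GH}. All systems, factors included, are invertible, ergodic and aperiodic, and act on standard probability spaces. A process \emph{arises} from a system if it is defined by a finite generating partition.

\begin{defn}
Let $\cC$ be a family of processes and $(\Delta,d)$ a metric space. A function $J:\cC\to\Delta$ is \emph{finitely observable} if there are maps $s_n:\mathbb{N}^n\to\Delta$, called an \emph{observation scheme}, such that $s_n(x_1\ldots x_n)\to J((x_n))$ in probability for each $(x_n)\in\cC$. It is an \emph{invariant} if it takes equal values on processes arising from isomorphic systems. In that case we write its value as $J(\cX)$.
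\end{defn}

Entropy is a finitely observable invariant \cite{Ba,OW90}, and Ornstein and Weiss \cite{OW07} showed that on the class of all aperiodic ergodic processes every such invariant is a function of entropy. Gutman and Hochman derived this, and its analogues for several smaller classes, from the following statement about just two systems \cite[Theorem 3.1]{GH}.

\begin{thm*}[Gutman--Hochman]
Let $\cY$ be a factor of $\cX$ with $h(\cX)=h(\cY)<\infty$, and let $\cC$ consist of all processes arising from $\cX$ or from $\cY$. Then a finitely observable invariant on $\cC$ takes only one value.
\end{thm*}

The original proof, which is the only one we know of, rests on the density of generators among the partitions of full entropy. This density is proved by a three-stage coding of columns, based on a relative Shannon--McMillan--Breiman theorem. It is then applied twice in each step of an induction, and the steps must be controlled so that the limiting partition still generates.

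Our purpose is to give a proof in which none of this is needed. We fix a generator $p$ of $\cY$, never alter it, and vary only a second coordinate written next to it. Generation of $\cY$ is then automatic. The extension is described by a sparse second coordinate, which is blank except where a predictor makes a mistake or is being restarted. The only facts quoted are the Kolmogorov--Sinai theorem, elementary properties of Shannon entropy and of non-atomic measures, Poincar\'e recurrence and Baire's theorem.

Gutman and Hochman also proved that a finitely observable invariant of irrational rotations is constant for Lebesgue almost every angle, and asked whether exceptional angles can occur \cite[Section 5]{GH}. They cannot:

\begin{thm*}
Every finitely observable invariant on the class of processes arising from irrational rotations is constant.
\end{thm*}

Section 2 fixes notation and proves two standard lemmas. Section 3 proves the Gutman--Hochman theorem. Rotations are treated in Section 4, and Section 5 comments on the hypotheses.

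\section{Preliminaries}

The background we use can be found in \cite{Wa}. Equalities of sets, functions and $\sigma$-algebras are understood modulo null sets.

\subsection{Systems, partitions and processes}

Let $\cX=(X,\cB,\mu,T)$. We regard the factor $\cY$ as a $T$-invariant $\sigma$-algebra $\cF\subseteq\cB$. Since $\cY$ is aperiodic, $\mu$ is non-atomic on $\cF$. Thus a set in $\cF$ can be split into finitely many sets in $\cF$ with any prescribed measures of the correct sum.

A \emph{partition} is a measurable map $f$ from $X$ to a finite alphabet, not necessarily onto. The join of $f$ and $g$ is the pair $(f,g)$. We write
\[
f_i=f\circ T^i,\qquad f_{[i,j]}=(f_i,\ldots,f_j),\qquad f^n=f_{[0,n-1]},
\]
and call $f^n(x)$ the \emph{$n$-name} of $x$. The partition $f$ \emph{generates} $\cX$, respectively $\cY$, if the $\sigma$-algebra generated by $(f_i)_{i\in\mathbb{Z}}$ is $\cB$, respectively $\cF$.

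The $\cF$-measurable partitions with a given alphabet form a complete metric space under $\rho(f,g)=\mu(f\neq g)$. For any two partitions with the same alphabet,
\begin{equation}\label{eq:names}
\mu(f^n\neq g^n)\leq n\,\rho(f,g).
\end{equation}

\subsection{Entropy}

We write $H$ for Shannon entropy, with natural logarithms. The Kolmogorov--Sinai theorem says that if $f$ generates a system, then $\frac1nH(f^n)$ converges to the entropy of that system. We need the classical fact that zero relative entropy allows accurate prediction.

\begin{lem}[Prediction]\label{lem:predict}
Suppose that $h(\cX)=h(\cY)<\infty$, that $p$ generates $\cY$ and that $q$ generates $\cX$. For every $\delta>0$ there are $m\geq1$ and a function $g$ such that
\[
\mu\bigl(q\neq g(q_{[-m,-1]},p_{[-m,m]})\bigr)<\delta.
\]
\end{lem}

\begin{proof}
The partition $(p,q)$ generates $\cX$, so by the chain rule and the equality of entropies,
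\[
\sum_{i=0}^{m-1}H(q_i\mid q_{[0,i-1]},p^m)=H((p,q)^m)-H(p^m)=o(m).
\]
For some $m$, one of the summands is therefore less than $\delta$. Shifting time by $-i$ in that summand and conditioning on more coordinates gives $H(q\mid V)<\delta$, where $V=(q_{[-m,-1]},p_{[-m,m]})$.

Let $g(v)$ be a most likely value of $q$ given $V=v$. A probability vector with largest entry $t$ has entropy at least $-\log t\geq1-t$. Applying this to the conditional distributions of $q$ and averaging over $v$ gives $\mu(q\neq g(V))\leq H(q\mid V)<\delta$.
\end{proof}

\subsection{Towers}

If $\mu(F)>0$, then by ergodicity and recurrence almost every orbit visits $F$ infinitely often in both directions of time. Hence, if $F_\ell$ is the set of points of $F$ with first return time $\ell$, the \emph{levels} $T^iF_\ell$, for $0\leq i<\ell<\infty$, partition $X$.

The next lemma is a copying lemma of the kind familiar from Ornstein theory \cite{Sh}. The same splitting of bases is carried out on a Rohlin tower in the proof of \cite[Lemma 3.2]{GH}.

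\begin{lem}[Copying]\label{lem:copy}
Let $f$ be an $\cF$-measurable partition, let $c$ be any partition of $X$, and let $n\geq1$ and $\varepsilon>0$. There is an $\cF$-measurable partition $c'$, with the same alphabet and distribution as $c$, such that
\[
\Bigl|\int\varphi((f,c)^n)\,d\mu-\int\varphi((f,c')^n)\,d\mu\Bigr|<\varepsilon
\]
for every function $\varphi$ from words of length $n$ to $[0,1]$.
\end{lem}

\begin{proof}
Choose $F\in\cF$ with $0<\mu(F)<\varepsilon/n$. For words $u$ and $v=v_0\ldots v_{\ell-1}$ of the same length $\ell$, put
\[
B_u=F_\ell\cap\{f^\ell=u\},\qquad B_{u,v}=B_u\cap\{c^\ell=v\}.
\]
Since $B_u\in\cF$, we can split it into sets $B'_{u,v}\in\cF$ with $\mu(B'_{u,v})=\mu(B_{u,v})$. Define $c'=v_i$ on $T^iB'_{u,v}$ for $0\leq i<\ell$.

If $i+k\leq\ell$, then $(f,c)^k$ on $T^iB_{u,v}$ and $(f,c')^k$ on $T^iB'_{u,v}$ are the same constant word, and these two sets have equal measure. So $(f,c)^k$ and $(f,c')^k$ have the same distribution on the level $T^iF_\ell$. Taking $k=1$ shows that $c'$ is distributed like $c$. Taking $k=n$ shows that the two integrals agree over every level with $i\leq\ell-n$. The remaining levels, at most $n-1$ for each $\ell$, have total measure at most $(n-1)\mu(F)<\varepsilon$.
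\end{proof}

\section{Zero-entropy extensions}

The arguments of \cite{OW07} and \cite{GH} build, by induction, a process which imitates a different system along a sparse sequence of time scales. We use instead the classical consequence of Baire's theorem that a pointwise convergent sequence of continuous functions is, up to $\varepsilon$, uniformly convergent on some ball. Such a ball of generators of $\cY$ turns out to contain good imitations, at all time scales, of a single generator of $\cX$.

That generator comes from Lemma \ref{lem:sparse} below, whose statement is a form of the relative generator theorem \cite{KW,DP}. The closest result we know is due to Weiss \cite[Section 7]{We}, who shows by means of the relative Shannon--McMillan theorem that a generic two-set partition generates over a factor of full entropy. For an earlier use of category in generator theorems, see \cite{BKS}. We can afford more than two symbols, and this permits a direct proof. Its underlying idea, to transmit only what a predictor gets wrong, is that of predictive coding \cite{El}.

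\begin{thm}\label{thm:main}
Let $\cY$ be a factor of $\cX$ with $h(\cX)=h(\cY)<\infty$, and let $J$ be a finitely observable invariant on the family of processes arising from $\cX$ or $\cY$. Then $J$ is constant.
\end{thm}

\begin{proof}
Fix a generator $p$ of $\cY$ and a generator $q:X\to\{1,\ldots,r\}$ of $\cX$. (They exist by \cite{Kr}, but if either did not there would be nothing to prove.) We must show that $\xi=J(\cX)$ equals $\eta=J(\cY)$. Let $G=\{0,1,\ldots,r\}$, with addition modulo $r+1$. The entropy hypothesis enters only through the following lemma, which we prove afterwards.

\begin{lem}\label{lem:sparse}
For every $\delta>0$ there is a partition $c:X\to G$ such that $\mu(c\neq0)<\delta$ and $(p,c)$ generates $\cX$.
\end{lem}

Let $(s_n)$ be a scheme for $J$. Replacing $d$ by $\min(d,1)$, we assume $d\leq1$. Identify the product of the alphabet of $p$ with $G$, once and for all, with a subset of $\mathbb{N}$. For a partition $b:X\to G$ put
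\[
D_n(b)=\int d\bigl(s_n((p,b)^n),\eta\bigr)\,d\mu.
\]
Each $D_n$ is $\rho$-continuous by \eqref{eq:names}. By convergence in probability, $D_n(b)\to0$ if $(p,b)$ generates $\cY$, and $D_n(b)\to d(\xi,\eta)$ if $(p,b)$ generates $\cX$.

Let $\cA$ be the complete metric space of $\cF$-measurable partitions $X\to G$, and fix $\varepsilon>0$. For \emph{every} $b\in\cA$ the partition $(p,b)$ generates $\cY$, because $p$ already does. Hence the closed sets
\[
\{b\in\cA: D_n(b)\leq\varepsilon\text{ for all }n\geq N\},\qquad N=1,2,\ldots,
\]
cover $\cA$. By Baire's theorem one of them contains a ball. That is, there are $N$, $a\in\cA$ and $\delta>0$ such that
\begin{equation}\label{eq:ball}
D_n(a+c')\leq\varepsilon\quad\text{whenever } n\geq N,\ c'\in\cA \text{ and } \mu(c'\neq0)<\delta.
\end{equation}

Take $c$ from Lemma \ref{lem:sparse} for this $\delta$. Then $(p,a+c)$ generates $\cX$: the $p$-process determines $a$, and so the $(p,a+c)$-process determines $c$.

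Given $n\geq N$, apply Lemma \ref{lem:copy} to $f=(p,a)$ and $c$. We obtain $c'\in\cA$ with $\mu(c'\neq0)=\mu(c\neq0)<\delta$. The integrand of $D_n(a+c)$ is a $[0,1]$-valued function of $(f,c)^n$, so that lemma and \eqref{eq:ball} give
\[
D_n(a+c)\leq D_n(a+c')+\varepsilon\leq2\varepsilon.
\]
The partition $a+c$ does not depend on $n$. Letting $n\to\infty$ we get $d(\xi,\eta)\leq2\varepsilon$, and since $\varepsilon$ was arbitrary, $\xi=\eta$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:sparse}]
Take $m$ and $g$ from Lemma \ref{lem:predict} with error less than $\delta/2$, and a set $F$ with $0<\mu(F)<\delta/(2m)$. Put
\[
E=\{q\neq g(q_{[-m,-1]},p_{[-m,m]})\}\cup TF\cup\cdots\cup T^mF,
\]
and let $c=q$ on $E$ and $c=0$ off $E$. Then $\mu(c\neq0)=\mu(E)<\delta$. Since $q$ never takes the value $0$, for every $t\in\mathbb{Z}$ we have
\begin{equation}\label{eq:decode}
q_t=\begin{cases}
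c_t&\text{if }c_t\neq0,\\
g(q_{[t-m,t-1]},p_{[t-m,t+m]})&\text{if }c_t=0.
\end{cases}
\end{equation}

Almost every orbit visits $F$ infinitely often in the past, and each visit is followed by $m$ non-zero values of $c$. So there is almost surely a largest $k\leq0$ for which $c_{k-m},\ldots,c_{k-1}$ are all non-zero, and $k$ is a measurable function of the $c$-process. At these $m$ times $q$ agrees with $c$. Starting from them, \eqref{eq:decode} computes $q_k,q_{k+1},\ldots,q_0$ in turn from the $(p,c)$-process. Thus $q$ is measurable with respect to this process, and $(p,c)$ generates $\cX$.
\end{proof}

\section{Some applications}

By Theorem \ref{thm:main}, a finitely observable invariant on a class of systems agrees on two members which have a common factor, or a common extension, of the same entropy within the class. This is how \cite[Section 4]{GH} obtains the Ornstein--Weiss theorem and the results on Kronecker systems and on mildly and strongly mixing systems of zero entropy. We do not repeat those deductions. The class of non-Bernoulli $K$-processes, left open there, is settled by the weak Pinsker theorem; see Austin \cite{Au}.

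For rotations, the factor relation used below is taken from \cite[Section 4]{GH}, where it is combined with Lebesgue measurability. We combine it with category instead.

\begin{thm}\label{thm:rotations}
A finitely observable invariant $J$ on the processes arising from irrational rotations is constant.
\end{thm}

\begin{proof}
Let $I$ be the set of irrational points of $\mathbb{R}/\mathbb{Z}$, which is a Baire space, and write $J(\alpha)$ for the value of $J$ on the rotation by $\alpha\in I$. For integers $j$ and $k\geq1$, the map $x\mapsto kx$ takes the rotations by $\alpha$ and by $\alpha+j/k$ onto the rotation by $k\alpha$. All three have entropy zero, so Theorem \ref{thm:main} gives
\begin{equation}\label{eq:rational}
J(\alpha+j/k)=J(k\alpha)=J(\alpha).
\end{equation}

Let $(s_n)$ be a scheme for $J$, and assume again that $d\leq1$. Let $f$ be the partition of the circle into $[0,\frac12)$ and $[\frac12,1)$, which generates for every $\alpha\in I$. Let $S_n(\alpha)$ be the function
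\[
x\mapsto s_n\bigl(f(x),f(x+\alpha),\ldots,f(x+(n-1)\alpha)\bigr).
\]
Give the measurable functions from the circle to $\Delta$ with finite range the metric $d_1(u,v)=\int d(u(x),v(x))\,dx$. Then $S_n$ is continuous, because the $n$-names of $x$ under $\alpha$ and $\beta$ differ on a set of measure at most $n^2\|\alpha-\beta\|$, where $\|\cdot\|$ is the distance to the nearest integer. Also, $S_n(\alpha)$ converges in $d_1$ to the constant function $J(\alpha)$.

Fix $\varepsilon>0$. The relatively closed sets
\[
\{\alpha\in I: d_1(S_n(\alpha),S_{n'}(\alpha))\leq\varepsilon\text{ for all }n,n'\geq N\}
\]
cover $I$, so for some $N$ this set contains a non-empty relatively open set $U$. On $U$ we have $d_1(S_N(\alpha),J(\alpha))\leq\varepsilon$. After shrinking $U$, we also have $d_1(S_N(\alpha),S_N(\beta))\leq\varepsilon$ for $\alpha,\beta\in U$. Hence $J(U)$ has diameter at most $3\varepsilon$. Every $\alpha\in I$ has a rational translate in $U$, so $J(I)=J(U)$ by \eqref{eq:rational}. Since $\varepsilon$ was arbitrary, $J$ is constant.
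\end{proof}

\section{Remarks and problems}

The standing assumption that $\cY$ is aperiodic was used in Lemma \ref{lem:copy}, and it cannot be dropped. Testing whether $x_1=\cdots=x_n$ separates an irrational rotation from its one-point factor.

Theorem \ref{thm:main}, like its statement in \cite{GH}, concerns all finite generators, and we have used the freedom to enlarge the alphabet once: if $p$ has $k$ letters, the proof takes place in an alphabet of $k(r+1)$ letters. The longer argument of \cite{GH} can be run inside any one alphabet with more than $e^{h(\cX)}$ letters. The theorem and its applications do not call for this economy, but it suggests a question.

\begin{problem}
Is there an equally short proof when the scheme is only assumed to converge on generators with a fixed number $k>e^{h(\cX)}$ of letters?
\end{problem}

\begin{thebibliography}{99}

\bibitem{Au}
T. Austin.
\newblock Measure concentration and the weak Pinsker property.
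\newblock {\em Publ. Math. Inst. Hautes \'Etudes Sci.}, 128:1--119, 2018.

\bibitem{Ba}
D. Bailey.
\newblock {\em Sequential schemes for classifying and predicting ergodic processes}.
\newblock Ph.D. dissertation, Stanford University, 1976.

\bibitem{BKS}
R. M. Burton, M. S. Keane and J. Serafin.
\newblock Residuality of dynamical morphisms.
\newblock {\em Colloq. Math.}, 84/85:307--317, 2000.

\bibitem{DP}
A. I. Danilenko and K. K. Park.
\newblock Generators and Bernoullian factors for amenable actions and cocycles on their orbits.
\newblock {\em Ergodic Theory Dynam. Systems}, 22:1715--1745, 2002.

\bibitem{El}
P. Elias.
\newblock Predictive coding, I and II.
\newblock {\em IRE Trans. Inform. Theory}, 1:16--33, 1955.

\bibitem{GH}
Y. Gutman and M. Hochman.
\newblock On processes which cannot be distinguished by finite observation.
\newblock {\em Israel J. Math.}, 164:265--284, 2008.
\newblock Our numbering follows the preprint arXiv:math/0608310.

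\bibitem{KW}
Y. Kifer and B. Weiss.
\newblock Generating partitions for random transformations.
\newblock {\em Ergodic Theory Dynam. Systems}, 22:1813--1830, 2002.

\bibitem{Kr}
W. Krieger.
\newblock On entropy and generators of measure-preserving transformations.
\newblock {\em Trans. Amer. Math. Soc.}, 149:453--464, 1970.

\bibitem{OW90}
D. Ornstein and B. Weiss.
\newblock How sampling reveals a process.
\newblock {\em Ann. Probab.}, 18:905--930, 1990.

\bibitem{OW07}
D. Ornstein and B. Weiss.
\newblock Entropy is the only finitely observable invariant.
\newblock {\em J. Mod. Dyn.}, 1:93--105, 2007.

\bibitem{Sh}
P. Shields.
\newblock {\em The theory of Bernoulli shifts}.
\newblock University of Chicago Press, 1973.

\bibitem{Wa}
P. Walters.
\newblock {\em An introduction to ergodic theory}.
\newblock Graduate Texts in Mathematics 79, Springer, 1982.

\bibitem{We}
B. Weiss.
\newblock Some generic properties of processes.
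\newblock arXiv:2507.21620, 2025.

\end{thebibliography}

\end{document}
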